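\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\sH}{\mathscr H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Finite generation of symmetric differentials on surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebra $R(X)=\bigoplus_{m\geq 0}H^0(X,\Sym^m\Omega^1_X)$ of a smooth projective surface $X$ over $\Fp$. For every prime $p$, we give a surface with ample canonical divisor for which $R(X)$ is not finitely generated. The examples are good reductions of compact quaternionic Shimura surfaces. For such a reduction, $R(X)$ is finitely generated if and only if $p$ is inert in the underlying real quadratic field. In the other direction, $R(X)$ is finitely generated for every elliptic surface over $\Fp$, and this property characterises the fields $\Fp$ among all algebraically closed fields.
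\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field $k$. Its symmetric differentials form a graded algebra
\[
R(X)=\bigoplus_{m\geq 0}H^0(X,\Sym^m\Omega^1_X),
\]
a birational invariant introduced by Sakai \cite{Sak79}. The canonical ring of a surface is always finitely generated, but $R(X)$ need not be. The following results are due to Shepherd-Barron and to Gounelas, Liedtke and Xu.

\begin{thm}[\cite{SB95}]\label{thm-SB}
There are complex surfaces $X$ of general type, which are compact quotients of the bidisc, such that $R(X)$ is not finitely generated.
\end{thm}

\begin{thm}[{\cite[Thm.~B]{GLX26}}]\label{thm-GLX-B}
If $\kappa(X)\leq 0$, then $R(X)$ is finitely generated, in every characteristic.
\end{thm}

\begin{thm}[{\cite[Thm.~C]{GLX26}}]\label{thm-GLX-C}
If $k$ is uncountable and of characteristic different from $2$, then there is a surface $X$ over $k$ with $\kappa(X)=1$ such that $R(X)$ is not finitely generated.
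\end{thm}

These theorems leave open whether $R(X)$ is always finitely generated over $\Fp$. Finite generation is much more common over this field: for instance, it holds for the section ring of every divisor on a smooth projective surface (see \cite{CS93}). Moreover, both of the known obstructions disappear. Theorem \ref{thm-GLX-C} uses a non-torsion line bundle of degree zero, and there is none over $\Fp$. In Theorem \ref{thm-SB}, the cotangent bundle is a sum of two line bundles whose positive powers have no sections. In characteristic $p$, the partial Hasse invariants provide such sections.

We answer the question for every prime $p$.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item There is a smooth projective surface $X$ over $k$ with $K_X$ ample such that $R(X)$ is not finitely generated.
\item The algebra $R(X)$ is finitely generated for every elliptic surface $X$ over $k$ if and only if $k\cong\Fp$ for some prime $p$.
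\item Assume that $k$ is neither $\overline{\mathbb F}_2$ nor $\overline{\mathbb F}_3$, and let $\kappa\in\{-\infty,0,1,2\}$. Then $R(X)$ is finitely generated for all surfaces $X$ over $k$ of Kodaira dimension $\kappa$ if and only if either $\kappa\leq 0$, or $\kappa=1$ and $k\cong\Fp$ for some prime $p$.
\end{enumerate}
\end{thm}

Over the two excluded fields, one case remains which we do not decide. It is that of quasi-elliptic surfaces of Kodaira dimension one with big cotangent bundle.

The surfaces in (1) are obtained as follows.

\begin{const}\label{const}
Let $F$ be a real quadratic field, and let $D$ be a quaternion division algebra over $F$ which splits at both real places. Let $p$ be a prime, unramified in $F$, such that $D$ splits at the places above $p$. Polarised abelian fourfolds with multiplication by $D$, and with a sufficiently fine level structure prime to $p$, have a smooth projective moduli scheme $M$ of relative dimension $2$ over $\Z_{(p)}$. We call a connected component of $M\otimes\Fp$ a \emph{quaternionic surface} attached to $(F,D,p)$. The properties of $M$ which we use are listed in \S\ref{general}.
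\end{const}

The complex fibres of $M$ are surfaces of the kind in Theorem \ref{thm-SB}. Whether their behaviour survives reduction depends on the prime.

\begin{thm}\label{quaternionic}
Let $X$ be a quaternionic surface attached to $(F,D,p)$. Then $R(X)$ is finitely generated if and only if $p$ is inert in $F$. If $p$ splits in $F$, then $\Omega^1_X$ is nef and big, but not semiample.
\end{thm}

The proof of Theorem \ref{main} separates two cases, according to whether $\Omega^1_X$ is big. If it is not, then a Veronese subalgebra of $R(X)$ comes from a variety of dimension at most $2$. It is the section ring of a $\Q$-divisor whose coefficients are minima over the components of fibres. Over $\Fp$ such a ring is finitely generated, and this covers all elliptic surfaces (\S\ref{non-big}). Over any other field, Example \ref{example} gives an elliptic surface where finite generation fails.

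A counterexample over $\Fp$ must therefore have big cotangent bundle. In \S\ref{shimura} we consider a quaternionic surface, where $\Omega^1_X\cong\omega_1^{2}\oplus\omega_2^{2}$. If $p$ splits in $F$, then $\omega_1$ is nef of square zero, and $\omega_1^{p-1}$ has a section. The main point is that no multiple of the divisor of this section moves (Proposition \ref{null-curves}). Otherwise there would be a complete curve along which one factor of the $p$-divisible group stays ordinary while the other does not. We exclude this by class field theory. The results are assembled in \S\ref{final}.

\section{Preliminaries}

The field $k$ is algebraically closed, and varieties are integral. A surface is smooth and projective. It is \emph{elliptic} if it has a morphism onto a smooth curve whose generic fibre is a smooth, geometrically connected curve of genus one. Line bundles are sometimes written additively. We put $\mathbb P(E)=\operatorname{Proj}\Sym E$, and call $E$ nef, big or semiample if $\sO_{\mathbb P(E)}(1)$ is so. Thus $R(X)$ is the section ring of $\sO(1)$ on the threefold $\mathbb P(\Omega^1_X)$.

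For a $\Q$-divisor $\Delta$ and line bundles $L_1,L_2$ on a normal projective variety $V$, we write
\[
R(V,\Delta)=\bigoplus_{m\geq 0}H^0(V,\lfloor m\Delta\rfloor),\qquad
R(V;L_1,L_2)=\bigoplus_{i,j\geq 0}H^0(V,iL_1+jL_2).
\]

\subsection{Section rings}

We begin with three standard facts.

\begin{lemma}\label{veronese}
Let $S$ be a $\Z^r$-graded $k$-algebra which is a domain. Let $\Lambda\subseteq\Z^r$ be a subgroup of finite index, and let $S_\Lambda=\bigoplus_{\lambda\in\Lambda}S_\lambda$. Then $S$ is finitely generated if and only if $S_\Lambda$ is.
\end{lemma}

\begin{proof}
Let $n$ be the index. The $n$-th power of a homogeneous element lies in $S_\Lambda$. So if $S$ is finitely generated, it is finite over $S_\Lambda$, and the Artin--Tate lemma applies. Conversely, assume that $S_\Lambda$ is finitely generated. Let $N$ be the sum of the graded pieces in one coset of $\Lambda$. If $s\in N$ is non-zero and homogeneous, then multiplication by $s^{n-1}$ embeds $N$ in $S_\Lambda$. Hence $N$ is a finite $S_\Lambda$-module, and so is $S$.
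\end{proof}

\begin{thm}[{\cite{Zar62}; see also \cite[Lem.~2.8]{HK00}}]\label{zariski}
If $L_1$ and $L_2$ are semiample line bundles on a normal projective variety $V$, then $R(V,L_1)$ and $R(V;L_1,L_2)$ are finitely generated.
\end{thm}

\begin{thm}[{\cite{Art62}, \cite[Cor.~0.3]{Kee99}}]\label{keel}
A nef and big line bundle on a surface over $\Fp$ is semiample.
\end{thm}

We will also use the Zariski decomposition \cite{Zar62}. An effective $\Q$-divisor on a surface is a sum $P+N$ of $\Q$-divisors, where $P$ is nef, $N$ is effective, and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix. Whenever integral divisors $P$ and $N$ have these properties, the inclusion $H^0(P)\to H^0(P+N)$ is an isomorphism.

Our obstruction to finite generation over $\Fp$ is the following.

\begin{lemma}\label{obstruction}
Let $L_1,L_2$ be nef line bundles on a surface $X$ such that $L_1+L_2$ is ample. Assume that $L_1$ is not numerically trivial and that $h^0(X,mL_1)\leq 1$ for all $m>0$. Then $R(X;L_1,L_2)$ is not finitely generated.
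\end{lemma}

\begin{proof}
Let $s\in H^0(mL_1)$ and $s'\in H^0(m'L_1)$ be non-zero, with $m,m'>0$. Then $s^{m'}$ and $s'^{\,m}$ are proportional, so $s$ and $s'$ have the same zero set. This set is not empty because $L_1$ is not numerically trivial. Hence there is a point $x\in X$ at which all sections of all positive multiples of $L_1$ vanish.

Assume that the ring has finitely many homogeneous generators of non-zero bidegrees $(i_a,j_a)$. Choose $c$ with $i_a\leq c$ for all $a$. A monomial in the generators of bidegree $(i,j)$, with $i>cj$, must contain a generator with $j_a=0$. Thus every section of every positive multiple of $(c+1)L_1+L_2$ vanishes at $x$. This is impossible, since that line bundle is ample.
\end{proof}

\subsection{An example}

The next example extends Theorem \ref{thm-GLX-C} to every algebraically closed field other than the fields $\Fp$. The idea is that of \cite{GLX26}: one combines a non-torsion line bundle with a local extension criterion as in \cite[Ex.~6.9]{HP23}. In characteristic $2$ we use an automorphism of order three.

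\begin{exmp}\label{example}
Assume that $k$ is not algebraic over a finite field. Put $\ell=2$ if $\operatorname{char}k\neq 2$, and $\ell=3$ otherwise. Let $\zeta$ be a primitive $\ell$-th root of unity. There is an elliptic curve $E$ with a group automorphism of order $\ell$ which multiplies a non-zero regular $1$-form $\eta$ by $\zeta$. For $\ell=2$ take $-1$ on any elliptic curve, and for $\ell=3$ take $(x,y)\mapsto(\zeta x,y)$ on $y^2+y=x^3$.

Let $B$ be a smooth projective curve of genus at least $3$. By our assumption on $k$, there is a non-torsion element $\tau\in\operatorname{Pic}^0(B)$ (see \cite[Thm.~10.1]{FJ74}). Put $\lambda=K_B+\tau$. Then $\ell\lambda$ is very ample, so it has a section with reduced divisor. Let $\pi:C\to B$ be the cyclic cover obtained by extracting an $\ell$-th root $s\in H^0(C,\pi^*\lambda)$ of this section, and let $\Sigma=\dv(s)$. We have $K_C=\pi^*K_B+(\ell-1)\Sigma$.

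Let $G=\Z/\ell$ act diagonally on $C\times E$, so that a generator multiplies both $s$ and $\eta$ by $\zeta$. The action is free outside a finite set of fixed points, which maps onto $\Sigma$. At each fixed point it is scalar on the tangent space. Let $Y$ be the blow-up of the fixed points and let $X=Y/G$. Then $X$ is a smooth elliptic surface over $B$, and $\kappa(X)=1$ because $B$ has genus at least $2$. We claim that
\begin{equation}\label{ring-example}
R(X)\cong\bigoplus_{i,j\geq 0}H^0\bigl(B,\,iK_B-(\ell-1)j\lambda\bigr).
\end{equation}

An element of $R(X)$ of degree $m$ pulls back to a $G$-invariant element
\[
\sigma\in H^0(C\times E,\Sym^m\Omega^1_{C\times E})=\bigoplus_{i+j=m}H^0(C,iK_C)\,\eta^j .
\]
Conversely, an invariant $\sigma$ descends to a rational symmetric differential on $X$ which is regular outside the images of the exceptional curves.

Near a fixed point, trivialise $\lambda$ and regard $s$ as a local parameter on $C$. Choose a local parameter $z$ on $E$ which is multiplied by $\zeta$, and write $\eta=u\,dz$ with $u$ a unit. At a general point of the image of the exceptional curve, $t=s^\ell$ and $w=z/s$ are \'etale coordinates on $X$, and
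\[
ds=\frac{dt}{\ell s^{\ell-1}},\qquad \eta=u\,(w\,ds+s\,dw).
\]
Write $\sigma=\sum_j a_j\,ds^{m-j}\eta^j$, where the $a_j$ are functions on $C$. If all $a_j$ vanish to order at least $(\ell-1)m$, then $\sigma$ is regular along the curve. On the other hand, the coefficient of $dt^m$ in $\sigma$ is
\[
(\ell s^{\ell-1})^{-m}\sum_j a_j(uw)^j .
\]
On the exceptional curve, $u$ is a non-zero constant and the powers of $w$ are linearly independent. So this coefficient has order $\min_j\ord(a_j)-(\ell-1)m$ along the exceptional curve of $Y$, and the condition is also necessary.

Hence the coefficient of $\eta^j$ in $\sigma$ must be a section of
\[
iK_C-(\ell-1)m\Sigma=i\pi^*K_B-(\ell-1)j\Sigma .
\]
Since $s^{\ell-1}\eta$ is invariant, taking invariants gives \eqref{ring-example}.

For $(i,j)\neq(0,0)$, put $e=i-(\ell-1)j$. The piece of bidegree $(i,j)$ in \eqref{ring-example} vanishes if $e\leq 0$, because $\tau$ is not torsion. If the ring were finitely generated, there would be a constant $c$ such that $j\leq ce$ for all non-zero pieces. But by Riemann--Roch, the piece with $e=2$ is non-zero for every $j$. Hence $R(X)$ is not finitely generated.
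\end{exmp}

\section{Surfaces whose cotangent bundle is not big}\label{non-big}

\subsection{Descent to the base of a fibration}

A function pulled back from the base of a fibration has to satisfy one pole condition on each component of a fibre, and only the strongest condition matters. For the ramification divisor of a fibration over a curve, this gives the formula for pluri-forms in \cite[Lem.~3.1]{Ou16}. The same computation over a surface, combined with flattening, is used in \cite[Prop.~4.3]{GLX26}. We need it in the following form.

\begin{lemma}\label{descent}
Let $g:V\to W$ be a surjective equidimensional morphism from a normal projective variety to a smooth projective variety. Let $H$ be an effective Cartier divisor on $V$. For a prime divisor $A\subset W$, put
\[
\delta_A=\min_E\frac{\mult_E H}{\mult_E g^*A},
\]
where $E$ runs over the components of $g^*A$, and let $\Delta=\sum_A\delta_AA$. Then for $\varphi\in k(W)^\times$ and $m\geq 0$,
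\[
\dv(g^*\varphi)+mH\geq 0\quad\Longleftrightarrow\quad \dv(\varphi)+m\Delta\geq 0 .
\]
\end{lemma}

\begin{proof}
Since $g$ is equidimensional, a prime divisor $E\subset V$ maps either onto $W$ or onto a prime divisor $A$. In particular only finitely many $\delta_A$ are non-zero. In the first case $\ord_E g^*\varphi=0$, and $E$ imposes no condition because $H$ is effective. In the second case the condition along $E$ is
\[
\ord_A(\varphi)\,\mult_Eg^*A+m\mult_EH\geq 0 .
\]
It holds for all $E$ above $A$ exactly when $\ord_A(\varphi)+m\delta_A\geq 0$.
\end{proof}

\begin{prop}\label{small-iitaka}
Let $L$ be a line bundle on a normal projective variety $V$ over $k=\Fp$. Let $\mathbb K\subseteq k(V)$ be the subfield generated over $k$ by the ratios of two sections of a same positive power of $L$. If $\mathbb K$ has transcendence degree at most $2$, then $R(V,L)$ is finitely generated.
\end{prop}

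\begin{proof}
We may assume that some positive power of $L$ has a non-zero section. Replacing $L$ by a power does not change $\mathbb K$, since $s/s'=s\,s'^{\,d-1}/s'^{\,d}$. By Lemma \ref{veronese}, we may therefore assume that $L=\sO_V(H)$ with $H$ effective. Then
\[
H^0(V,mH)=\{\varphi\in\mathbb K^\times\mid \dv(\varphi)+mH\geq 0\}\cup\{0\}.
\]

The field $\mathbb K$ is finitely generated over $k$. Choose a projective model $W_0$ of it, and let $V_0$ be the graph of the dominant rational map $V\dashrightarrow W_0$. By \cite[I, Thm.~5.2.2]{RG71}, the strict transform of $V_0$ is flat over some blow-up $W_1$ of $W_0$. As $\dim W_1\leq 2$, there is a projective resolution $W\to W_1$. Pull the flat family back to $W$ and normalise. We obtain a normal projective variety, with a birational morphism to $V$ and an equidimensional morphism onto $W$. Replacing $V$ by this variety does not change the section ring.

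By Lemma \ref{descent}, we now have $R(V,L)\cong R(W,\Delta)$ for an effective $\Q$-divisor $\Delta$. The sections of its multiples generate $k(W)=\mathbb K$, so $\Delta$ is big. If $\dim W\leq 1$, then $\Delta$ is ample and we are done. If $\dim W=2$, let $\Delta=P+N$ be the Zariski decomposition, and choose $d>0$ such that $dP$ and $dN$ are integral. Then $R(W,d\Delta)\cong R(W,dP)$. The divisor $dP$ is nef and big, hence semiample by Theorem \ref{keel}. We conclude by Theorem \ref{zariski} and Lemma \ref{veronese}.
\end{proof}

\subsection{The case of elliptic surfaces}

\begin{thm}\label{elliptic}
Let $X$ be a surface over $k=\Fp$. If $\Omega^1_X$ is not big, then $R(X)$ is finitely generated. This holds in particular if $X$ is elliptic.
\end{thm}

\begin{proof}
Apply Proposition \ref{small-iitaka} to $\sO(1)$ on the threefold $V=\mathbb P(\Omega^1_X)$. The field $\mathbb K$ has transcendence degree $3$ exactly when $\Omega^1_X$ is big. This gives the first assertion.

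Now let $X\to B$ be an elliptic fibration, with generic fibre $T$ over $K=k(B)$. The bundle $\Omega^1_X|_T$ is an extension of $\sO_T$ by $\sO_T$. So $\Sym^m\Omega^1_X|_T$ has a filtration with $m+1$ trivial quotients of rank one, and
\[
\dim_KH^0(T,\Sym^m\Omega^1_X|_T)\leq m+1 .
\]
Assume that $\Omega^1_X$ is big. Then the compositum $K\mathbb K$ has transcendence degree $2$ over $K$. Hence there are $s_0,s_1,s_2\in R(X)$, homogeneous of the same degree $d$, such that $s_1/s_0$ and $s_2/s_0$ are algebraically independent over $K$. The monomials of degree $n$ in $s_0,s_1,s_2$ are then linearly independent over $K$. This gives $\binom{n+2}{2}\leq dn+1$ for all $n$, which is absurd.
\end{proof}

\section{Quaternionic surfaces and symmetric differentials}\label{shimura}

\subsection{General properties}\label{general}

Fix $(F,D,p)$ as in Construction \ref{const}. These data define a moduli problem of PEL type C, in which $D$ acts on itself by left multiplication and for which $p$ is a good prime. We fix an order $\mathfrak o\subset D$ for this problem, maximal at $p$, and a neat level structure prime to $p$. We use the following facts from \cite[\S5]{Kot92} and \cite[Thm.~1.4.1.11, Prop.~2.3.5.2, Thm.~5.3.3.1, Thm.~7.2.4.1]{Lan13}.

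\begin{enumerate}
\item[(a)] The moduli scheme $M$ is smooth and projective of relative dimension $2$ over $\Z_{(p)}$. It carries an abelian scheme $A$ of relative dimension $4$, with an action of $\mathfrak o$ and a compatible polarisation of degree prime to $p$.
\item[(b)] Over the Witt ring $\mathbb W=W(\Fp)$, the algebra $\mathfrak o\otimes\mathbb W$ is a product of two $2\times 2$ matrix algebras, indexed by the two embeddings of $F$. Accordingly,
\[
H^1_{\mathrm{dR}}(A/M_{\mathbb W})=\sH_1^{\oplus 2}\oplus\sH_2^{\oplus 2},
\]
where $\sH_i$ has rank $2$. The Hodge filtration and the polarisation give line bundles $\omega_i$ and exact sequences
\begin{equation}\label{hodge}
0\to\omega_i\to\sH_i\to\omega_i^{-1}\to 0 .
\end{equation}
\item[(c)] The Kodaira--Spencer map is an isomorphism $\omega_1^2\oplus\omega_2^2\cong\Omega^1_{M_{\mathbb W}/\mathbb W}$.
\item[(d)] The Hodge line bundle $\omega_1^2\otimes\omega_2^2$ is ample.
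\end{enumerate}

In the rest of this section, $X$ is a connected component of $M\otimes\Fp$. By (c) and (d), the divisor $K_X=2\omega_1+2\omega_2$ is ample and
\begin{equation}\label{bigraded}
R(X)=R(X;2\omega_1,2\omega_2).
\end{equation}

Put $i'=i$ if $p$ splits in $F$, and $i'=3-i$ if $p$ is inert. The Frobenius and the Verschiebung of $A$ commute with $\mathfrak o$. So on $X$ the conjugate filtration of de Rham cohomology gives exact sequences
\begin{equation}\label{conjugate}
0\to\omega_{i'}^{-p}\to\sH_i\to\omega_{i'}^{p}\to 0 .
\end{equation}
The composite $\omega_i\to\sH_i\to\omega_{i'}^p$ is the \emph{partial Hasse invariant}
\[
h_i\in H^0(X,\,p\,\omega_{i'}-\omega_i).
\]
The next lemma is well known (see \cite{GO00} and \cite{TX16}). We include its short proof.

\begin{lemma}\label{hasse}
The following hold.
\begin{enumerate}
\item We have $\omega_1\cdot\omega_1=\omega_2\cdot\omega_2=0$ and $\omega_1\cdot\omega_2>0$.
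\item If $h_i$ vanishes on a curve $C\subset X$, then $(\omega_i+p\,\omega_{i'})\cdot C=0$.
\item The sections $h_1$ and $h_2$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Computing $c_2(\sH_i)$ from \eqref{hodge} and from \eqref{conjugate}, we find $\omega_i\cdot\omega_i=p^2\,\omega_{i'}\cdot\omega_{i'}$ for $i=1,2$. So both self-intersections vanish. The rest of (1) follows from (d).

If $h_i$ vanishes on $C$, then the two line subbundles $\omega_i|_C$ and $\omega_{i'}^{-p}|_C$ of $\sH_i|_C$ coincide. This proves (2). Finally, if $h_i=0$, then $\omega_i+p\,\omega_{i'}$ is numerically trivial by (2). By (1), however, it has positive intersection with $\omega_1+\omega_2$.
\end{proof}

We denote the divisor of $h_i$ by $Z_i$.

\subsection{The case of split primes}

In this subsection $p$ splits in $F$. Then $Z_i\sim(p-1)\omega_i$, and $\omega_i$ has degree zero on every component of $Z_i$ by Lemma \ref{hasse}(2). Hence $\omega_1$ and $\omega_2$ are nef.

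We have $\mathfrak o\otimes\Z_p\cong M_2(\Z_p)\times M_2(\Z_p)$, and therefore
\[
A[p^\infty]\cong G_1^2\times G_2^2
\]
over $X$. Here $G_i$ is a $p$-divisible group of height $2$ and dimension $1$, with Hasse invariant $h_i$. Its fibre at a point $x$ has an \'etale part of height $1$ if $x\notin Z_i$, and is connected if $x\in Z_i$.

By a theorem of Raynaud, a family of ordinary abelian varieties over a complete curve is isotrivial (see \cite[Ch.~XI]{MB85}). We need a variant in which only the factor $G_1$ is assumed to be ordinary. We first show that one eigenvalue of Frobenius determines all the others.

\begin{lemma}\label{isotypic}
Let $A_0$ be an abelian fourfold over a finite field of characteristic $p$, with an action of $\mathfrak o$. Then the characteristic polynomial of its Frobenius endomorphism is a power of a polynomial irreducible over $\Q$.
\end{lemma}

\begin{proof}
It is enough to show that $A_0$ is isogenous to a power of a simple abelian variety, since the Frobenius endomorphism then generates a field. Let $A'\neq 0$ be an isotypic component of $A_0$. It is stable under $\mathfrak o$.

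As $D$ is a division algebra which splits at infinity and above $p$, it ramifies at a place $v$ above a prime $\ell\neq p$. The rational Tate module $V_\ell A'$ is free over $F\otimes\Q_\ell$ (see \cite[Thm.~2.1.1]{Rib76}), necessarily of rank $\dim A'$. Its component at $v$ is a vector space over the division algebra $D_v$, so its dimension over $F_v$ is divisible by $4$. Hence $4$ divides $\dim A'$, and $A'=A_0$.
\end{proof}

\begin{prop}\label{null-curves}
Every irreducible curve $C\subset X$ with $\omega_1\cdot C=0$ is a component of $Z_1$. Consequently, $h^0(X,m\omega_1)\leq 1$ for all $m>0$.
\end{prop}

\begin{proof}
Suppose that $\omega_1\cdot C=0$ and $C\not\subset Z_1$. Then $C$ is disjoint from $Z_1$. Since $\omega_1+\omega_2$ is ample, we have $\omega_2\cdot C>0$. So $C$ meets $Z_2$, and $C\not\subset Z_2$ by Lemma \ref{hasse}(2). It follows that the fibres of $A$ have $p$-rank $4$ at general points of $C$, and $p$-rank $2$ at the points of $C\cap Z_2$. We will show that, on the contrary, the $p$-rank is constant along $C$.

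The normalisation of $C$ and the pull-back of $A$, with its action of $\mathfrak o$, descend to a finite field $\mathbb F_q$. We obtain an abelian scheme over a smooth, projective, geometrically connected curve $C_0$ over $\mathbb F_q$. The \'etale part of $G_1$ has height $1$ at every point of $C_0$. Its Tate module therefore defines a continuous character
\[
\rho:\pi_1(C_0)\to\Z_p^\times .
\]
Because $C_0$ is proper, the image of its geometric fundamental group in $\pi_1(C_0)^{\mathrm{ab}}$ is finite, by unramified class field theory (see \cite[Thm.~2]{KL81}). Let $N$ be the order of this image. Then $\rho^N$ factors through $\operatorname{Gal}(\Fp/\mathbb F_q)$. For a closed point $x\in C_0$, let $\alpha_x$ be the value of $\rho$ at the arithmetic Frobenius of $x$. We conclude that there is an element $\beta\in\Z_p^\times$ with
\begin{equation}\label{unit-root}
\alpha_x^N=\beta^{\deg x}\qquad\text{for all closed points }x\in C_0 .
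\end{equation}

The Frobenius endomorphism of $A_x$ acts on the Tate module of the \'etale part of $G_{1,x}$ as multiplication by $\alpha_x$. So $\alpha_x$ is a root of its characteristic polynomial $P_x\in\Z[T]$, which has degree $8$. In particular $\alpha_x$ and $\beta$ are algebraic over $\Q$.

For a non-zero algebraic number $\alpha$, let $u(\alpha)$ be the proportion of the embeddings $\Q(\alpha)\to\overline{\Q}_p$ which send $\alpha$ to a unit. This proportion can be computed in any number field containing $\alpha$. Hence $u(\alpha^n)=u(\alpha)$ for all $n>0$.

The $p$-rank of $A_x$ is the number of roots of $P_x$ in $\overline{\Q}_p$ which are units, counted with multiplicity. By Lemma \ref{isotypic}, $P_x$ is a power of the minimal polynomial of $\alpha_x$. So the $p$-rank is $8u(\alpha_x)$. By \eqref{unit-root} this equals $8u(\beta)$, which does not depend on $x$. This contradiction proves the first assertion.

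Now let $E\in|m\omega_1|$. Since $\omega_1$ is nef and $\omega_1\cdot E=0$, all components of $E$ have degree zero for $\omega_1$. So $E$ is supported on $Z_1$. A linear system of positive dimension has a member through every point of $X$, and therefore $h^0(X,m\omega_1)\leq 1$.
\end{proof}

\begin{prop}\label{split}
If $p$ splits in $F$, then $R(X)$ is not finitely generated. The bundle $\Omega^1_X$ is nef and big, but not semiample.
\end{prop}

\begin{proof}
The line bundles $L_i=2\omega_i$ are nef, and their sum is ample. By Lemma \ref{hasse}(1) and Proposition \ref{null-curves}, they satisfy the other hypotheses of Lemma \ref{obstruction}. The first assertion then follows from \eqref{bigraded}.

The bundle $\Omega^1_X=L_1\oplus L_2$ is nef. It is big because, on $\mathbb P(\Omega^1_X)$,
\[
c_1(\sO(1))^3=L_1\cdot L_1+L_1\cdot L_2+L_2\cdot L_2>0 .
\]
It is not semiample, because its quotient $L_1$ is not.
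\end{proof}

\begin{rem}
The line bundle $\omega_1$ is nef, of numerical dimension $1$ and Iitaka dimension $0$. The existence of nef line bundles on smooth surfaces over $\Fp$ which are not semiample is due to Totaro \cite{Tot09}. For Hilbert modular surfaces, forms of weight $(m,0)$ can be studied through their $q$-expansions; see \cite{DK17} for the weights of Hilbert modular forms in characteristic $p$. The surface $X$ has no cusps, and the character $\rho$ takes the place of this tool.
\end{rem}

\subsection{The case of inert primes}

If $p$ is inert, the line bundles $\omega_i$ are no longer nef. This phenomenon goes back to Ekedahl, Shepherd-Barron and Taylor (see \cite{Lgr15}). We will see that they become big, with explicit Zariski decompositions.

\begin{prop}\label{inert}
If $p$ is inert in $F$, then $R(X)$ is finitely generated.
\end{prop}

\begin{proof}
We have $Z_i\sim p\,\omega_{i'}-\omega_i$, where $i'=3-i$. Put $P_i=\omega_i+p\,\omega_{i'}$. Then
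\[
(p+1)P_i\sim 2p(\omega_1+\omega_2)+(p-1)Z_i,\qquad 2p\,\omega_{i'}\sim P_i+Z_i .
\]
By the first relation, $P_i$ is big and has positive degree on every curve not contained in $Z_i$. By Lemma \ref{hasse}(2), it has degree zero on the components of $Z_i$. So $P_i$ is nef and big, hence semiample by Theorem \ref{keel}.

The components of $Z_i$ are orthogonal to the nef and big divisor $P_i$, so their intersection matrix is negative definite. Therefore multiplication by $h_i^b$ is an isomorphism
\[
H^0\bigl(X,(a+b)P_i\bigr)\cong H^0\bigl(X,(a+b)P_i+bZ_i\bigr)=H^0\bigl(X,aP_i+2pb\,\omega_{i'}\bigr)
\]
for all $a,b\geq 0$. This gives a ring isomorphism $R(X;P_i,P_i)\cong R(X;P_i,2p\,\omega_{i'})$. By Theorem \ref{zariski}, the three rings
\[
R(X;P_1,2p\,\omega_2),\qquad R(X;P_1,P_2),\qquad R(X;P_2,2p\,\omega_1)
\]
are thus finitely generated.

Let $S=R(X;\omega_1,\omega_2)$. The rays through $(1,p)$ and $(p,1)$ cut the positive quadrant into three closed cones. For each cone, consider the subalgebra of $S$ formed by the pieces whose bidegree lies in it. The corresponding ring above is the part of this subalgebra supported on a subgroup of finite index in $\Z^2$. So the three subalgebras are finitely generated by Lemma \ref{veronese}. They span $S$, hence $S$ is finitely generated. By \eqref{bigraded} and Lemma \ref{veronese}, so is $R(X)$.
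\end{proof}

Propositions \ref{split} and \ref{inert} prove Theorem \ref{quaternionic}.

\section{Proof of Theorem 1.4}\label{final}

We first check that the split case of Construction \ref{const} occurs in every characteristic.

\begin{lemma}\label{existence}
For every prime $p$, there are $F$ and $D$ as in Construction \ref{const} such that $p$ splits in $F$.
\end{lemma}

\begin{proof}
The integer $4p^2+1$ is not a square in $\Z$, but it is a square in $\Z_p$. So we can take $F=\Q(\sqrt{4p^2+1})$. For $D$, take the quaternion algebra ramified at exactly two finite places of $F$, neither of them above $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formation of $R(X)$ commutes with extension of the ground field. An algebra is finitely generated if and only if it is so after such an extension. Hence it suffices to prove (1) over $\Fp$ and over $\overline{\Q}$. Over $\Fp$, it follows from Lemma \ref{existence} and Proposition \ref{split}.

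Over $\overline{\Q}$ the statement is essentially Theorem \ref{thm-SB}, and we can also deduce it by specialisation. Take $(F,D,p)$ as in Lemma \ref{existence}. Let $X'$ be the geometric generic fibre of the component of $M_{\mathbb W}$ with special fibre $X$. It is defined over $\overline{\Q}$, being a geometric component of $M_{\Q}$. The line bundles $\omega_i$ are nef on $X'$ because they are nef on $X$. Their intersection numbers on $X'$ and on $X$ agree, and $h^0(X',m\omega_1)\leq 1$ by semicontinuity. So Lemma \ref{obstruction} shows that $R(X')=R(X';2\omega_1,2\omega_2)$ is not finitely generated.

Assertion (2) is the combination of Theorem \ref{elliptic} and Example \ref{example}.

It remains to prove (3). The case $\kappa\leq 0$ is Theorem \ref{thm-GLX-B}, and the case $\kappa=2$ is (1). Let $\kappa=1$. If $k$ is not algebraic over a finite field, Example \ref{example} gives a surface for which finite generation fails. If $k\cong\Fp$ with $p\geq 5$, then every surface of Kodaira dimension one is elliptic (see \cite{BM77}), and Theorem \ref{elliptic} applies.
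\end{proof}

\end{document}
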